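# Dimensional reduction classifies 1|1-dimensional partition functions up to concordance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoffel showed that, for a finite group acting on a manifold, dimensional reduction sends the partition function of an equivariant vector bundle to its Chern character. We prove that dimensional reduction is a bijection on concordance classes of arbitrary functions on the full stack of supercircles. This holds for every compact Lie gauge group, and for every orbifold with a gerbe twist. For a compact $G$-manifold $M$, the concordance classes form the ring $K^0_G(M)\otimes_{R(G)}C^\infty(G)^G$. Two bundles have concordant partition functions exactly when their difference is torsion in $K^0_G(M)$.

## 1. Introduction

The partition function of a $1|1$-dimensional Euclidean field theory over a stack $\mathfrak X$ is a function on the infinite-dimensional stack $\mathfrak K(\mathfrak X)$ of supercircles mapping to $\mathfrak X$. Two functions are *concordant* if some function on $\mathfrak K(\mathfrak X\times\mathbb R)$ agrees with their pullbacks over $(-\infty,0)$ and $(1,\infty)$ respectively. A vector bundle with connection $V$ has partition function $Z_V$, the supertrace of its super holonomy.

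### Previous results

* For a finite group $G$ acting on $M$, Stoffel [S1, Theorem 1] defined a dimensional reduction map from $C^\infty(\mathfrak K(M/\!/G))$ to closed even forms on the inertia orbifold. He proved that it sends $Z_V$ to the equivariant Chern character, extending work of Han [H] and Dumitrescu [D]. In [S2] he extended this to orbifolds with gerbes.
* For compact Lie groups, Berwick-Evans and Han [BH] showed that super holonomy on *constant* super loops gives the Chern character of Duflo–Vergne [DV] and Block–Getzler [BG]. They left the version on all loops to future work.
* Functions on *constant* super loops are computed in [BE1] for finite groups and in [BE3] for manifolds.
* Localization to constant loops is known for manifolds: see Jones–Petrack [JP], Han–Mathai [HM] for gerbes, and [BE2] for double loops. For the gauged statement in dimension $2|1$, [BT] cite a proof only for the trivial group. The algebraic results of [C, BK] concern derived loop spaces rather than smooth loops.

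The equivariant results above concern particular partition functions or the target of dimensional reduction. To my knowledge, its source has not been computed up to concordance, even for finite groups. We compute it.

### Results

Let $G$ be a compact Lie group, possibly disconnected. Let $M$ be a $G$-manifold with finitely many orbit types; this is automatic if $G$ is finite or $M$ is compact. Let $\mathfrak K_G(M)$ be the stack of supercircles with a $G$-bundle, a connection, and an equivariant map to $M$. For finite $G$ it is Stoffel's $\mathfrak K(M/\!/G)$. Let $\mathcal A_G(M)$ be the complex of bouquets of equivariant forms of [BG, DV]. Both are defined in §3.

**Theorem A.** *There is a ring homomorphism $\operatorname{red}$ from $C^\infty(\mathfrak K_G(M))$ to the closed even elements of $\mathcal A_G(M)$, equal to Stoffel's for finite $G$, such that:*

1. *$\operatorname{red}(Z_V)=\operatorname{ch}_G(V)$ for every equivariant bundle $V$ with invariant connection;*
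2. *$\operatorname{red}$ is surjective;*
3. *$f_0$ and $f_1$ are concordant if and only if $\operatorname{red}f_0-\operatorname{red}f_1$ is exact.*

*Hence $C^\infty(\mathfrak K_G(M))/\text{concordance}\cong H^{\rm ev}(\mathcal A_G(M))$.*

**Corollary B.** *Let $M$ be compact.*

1. *The map $V\mapsto Z_V$ induces a ring isomorphism*
$$K_G^0(M)\otimes_{R(G)}C^\infty(G)^G\;\cong\;C^\infty(\mathfrak K_G(M))/\text{concordance}.$$
2. *$Z_{V_0}$ and $Z_{V_1}$ are concordant if and only if $[V_0]-[V_1]$ has finite order in $K^0_G(M)$.*

For an orbifold, Stoffel's reduction is pullback along a map $j\colon\mathfrak B^{\mathbb T}(\Lambda\mathfrak X)\to\mathfrak K(\mathfrak X)$, where $\Lambda\mathfrak X$ is the inertia orbifold. A *twist* is a vector bundle on $\mathfrak K(\mathfrak X)$. It is *tame* if it admits connections in the sense of §2.2.

**Theorem C.** *For every orbifold $\mathfrak X$ and tame twist $T$, the map $j^*$ is a bijection from concordance classes of sections of $T$ to those of $j^*T$. The transgression $T_{\mathcal G}$ of a gerbe with connection and curving is tame, and*
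$$\Gamma(\mathfrak K(\mathfrak X),T_{\mathcal G})/\text{concordance}\;\cong\;H^{\rm ev}_{\rm deloc}(\mathfrak X,\mathcal G).$$

For compact $\mathfrak X$, the right side is complexified twisted K-theory, by Tu–Xu [TX].

The computation in Theorem A(1) is essentially that of [S1, BH]. The new statements are A(2), A(3), Corollary B and the bijectivity in Theorem C. They concern partition functions; we do not prove the Stolz–Teichner conjecture for full field theories.

The proof uses the classical localization one-form [BGV, Ch. 7], retraction onto constant loops as in [JP], and descent to centralizers as in [BG, DV]. The obstacle is that covariantly constant loops correspond to the singular space $\{(g,x):gx=x\}$, so the tubular neighbourhood argument of [JP] does not apply. Near each holonomy class we modify loop rotation so that its fixed locus becomes smooth. A Poincaré inequality shows that the original differential still localizes to this larger locus.

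## 2. Cochains on stacks of supercircles

Manifolds, orbifolds and supermanifolds are Hausdorff, second countable and finite-dimensional. Functions and vector bundles are complex unless called real. An inequality between real even functions refers to their values on the reduced manifold. Fix a smooth $\kappa\colon\mathbb R\to[0,1]$ with $\kappa=0$ on $(-\infty,\frac13]$ and $\kappa=1$ on $[\frac23,\infty)$.

We regard forms on a supermanifold $N$ as functions on $\Pi TN$. An odd vector field $D$ gives an algebra map $\omega\mapsto\langle\omega\rangle$ from forms to functions, with $\langle f\rangle=f$ and $\langle df\rangle=Df$. For any form $\omega$ and any connection $\nabla$ with curvature $F$,
$$D\langle\omega\rangle=\langle(d+\iota_{D^2})\omega\rangle,\qquad \nabla_D^2=\nabla_{D^2}+\langle F\rangle. \tag{1}$$
The first identity is checked on $f$ and $df$. The second follows by writing $\nabla_D=D+\langle A\rangle$ locally.

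### 2.1. Normalizing the length

As in [S1, Appendix B], a *supercircle* over $S$ is a family $\pi\colon K\to S$ of closed connected $1|1$-manifolds with an odd vertical vector field $D_0$ such that $D_0,D_0^2$ frame the fibres. Here $D_0$ is given locally on $S$ and up to sign. Locally on $S$,
$$K=(S\times\mathbb R^{1|1})/\mathbb Z,\qquad D_0=\partial_\theta-\theta\partial_t,$$
where the generator acts by $(t,\theta)\mapsto(t+\ell+\lambda\theta,\theta+\lambda)$ with $\ell>0$.

Call a supercircle $(K,\pm D)$ *unit* if $(\ell,\lambda)=(1,0)$. Then $R=-D^2$ generates a free action of $\mathbb R/\mathbb Z$. A bar denotes averaging over this action.

**Lemma 1.** *Every supercircle has a unique positive even function $L$ such that $D=L^{1/2}D_0$ is unit and $D^2L=0$.*

*Proof.* We have $D^2=LD_0^2+\frac12(D_0L)D_0$, so $D^2L=LD_0^2L$. Thus $D^2L=0$ means that $L=a+2\alpha\theta$ on the universal cover, with $a,\alpha$ functions on $S$. In that case
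$$-D^2=(a+\alpha\theta)\partial_t+\alpha\partial_\theta,$$
whose time-one flow is $(t,\theta)\mapsto(t+a+\alpha\theta,\theta+\alpha)$. Now $D$ is unit exactly when this is the generating deck transformation, that is, when $L=\ell+2\lambda\theta$. This function is deck-invariant. ∎

The same reparametrization appears in coordinates in [BE3, §2]. By the lemma, a supercircle is the same as a unit supercircle with a positive $R$-invariant function $L$. From now on $D$ and $R$ refer to the unit structure.

*Remark.* Allowing antiperiodic supercircles would not change any concordance group. Such a family has a unique orbit of $D_0^2$ that closes after one turn. If $a$ is the average of the $\mathbb R$-coordinate over this orbit, then $\kappa(a)f$ is a concordance from $0$ to any $f$.

### 2.2. The complex

A *circle stack* is a stack $\mathfrak Y$ on supermanifolds with a map to the stack of unit supercircles. Thus each object $y$ over $S$ has a unit supercircle $\pi\colon K_y\to S$. Maps of circle stacks preserve $K_y$.

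A *twist* $T$ consists of super vector bundles $T_y\to S$, natural in $y$. The vertical vector fields $D,R$ act canonically on sections of $\pi^*T_y$. Call $T$ *tame* if the bundles $\pi^*T_y\to K_y$ have connections natural in $y$. After averaging, we may take these connections rotation-invariant. The trivial twist is tame, and so are pullbacks of tame twists.

For $i\in\mathbb Z/2$, let $C^i(\mathfrak Y;T)$ consist of the natural assignments
$$(y,D)\longmapsto f_{y,D}\in\Gamma(K_y,\pi^*T_y)$$
such that $f_{y,D}$ has parity $i$, $Rf_{y,D}=0$ and $f_{y,-D}=(-1)^if_{y,D}$. Since $D^2=-R$, the operator $D$ is a differential on $C(\mathfrak Y;T)$. We omit $T$ when it is trivial.

A section killed by $D$ is pulled back from $S$. Hence **the even cocycles are exactly the (even) sections of $T$ over $\mathfrak Y$.**

Let $\mathfrak Y^I$ be the stack of pairs $(y,u)$, where $u$ is a real even $R$-invariant function on $K_y$. The constants $u=0,1$ give maps $i_0,i_1\colon\mathfrak Y\to\mathfrak Y^I$. A *homotopy* is a map of circle stacks out of $\mathfrak Y^I$.

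**Lemma 2.** *For a tame twist $T$ on $\mathfrak Y^I$, there is an isomorphism of complexes $\tau\colon C(\mathfrak Y;i_1^*T)\to C(\mathfrak Y;i_0^*T)$ such that $\tau i_1^*$ is chain homotopic to $i_0^*$. If $T$ is the pullback of a tame twist on $\mathfrak Y$, we may take $\tau=\mathrm{id}$.*

*Proof.* Fix $(y,D)$ over $S$. Locally $u=a+\theta\alpha$, so the choices of $u$ form a bundle $J\to S$ with fibre $\mathbb R^{1|1}$. Let $\tilde y$ be the tautological object of $\mathfrak Y^I$ over $J$. The functions $s=u$ and $\sigma=Du$ identify $K_{\tilde y}$ with $K_y\times\mathbb R^{1|1}$, and its odd vector field with $\tilde D=D+\sigma\partial_s$.

On $\pi^*T_{\tilde y}$ put
$$\iota=\nabla_{\partial_\sigma},\qquad \partial=\tilde D\iota+\iota\tilde D.$$
The operator $\iota$ commutes with $R$, so $\partial$ commutes with $\tilde D$. Also $\partial$ satisfies the Leibniz rule over the vector field $[\tilde D,\partial_\sigma]=\partial_s$. Solving a linear ODE, it integrates to bundle automorphisms $\tau_a=e^{a\partial}$ covering translations in $s$. Then
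$$\tau_1-1=\tilde D\Theta+\Theta\tilde D,\qquad \Theta=\int_0^1\tau_a\iota\,da .$$

Apply this to $f_{\tilde y,\tilde D}$ and restrict to $s=\sigma=0$. The field $\tilde D$ is tangent to this locus and equals $D$ there. The left side becomes $\tau i_1^*f-i_0^*f$, where $\tau$ is induced by $\tau_1$. The construction is natural in $(y,D)$. Changing the sign of $D$ negates $\iota$ and fixes $\partial$, so $\Theta$ gives the required homotopy. For a pulled-back connection, $\iota=\partial_\sigma$ and $\partial=\partial_s$, so $\tau=\mathrm{id}$. ∎

**Lemma 3.** *Let $\mathfrak Z\xrightarrow{e}\mathfrak O\xrightarrow{k}\mathfrak Y$ and $\rho\colon\mathfrak O\to\mathfrak Z$ be maps of circle stacks with $\rho e=\mathrm{id}$ and $k$ homotopic to $ke\rho$. Let $T$ be a tame twist on $\mathfrak Y$. If $k^*$ is a quasi-isomorphism with coefficients in $T$, then so is $(ke)^*$.*

*Proof.* By Lemma 2, $\rho^*(ke)^*$ is bijective on cohomology. Also $\rho^*$ is injective on cohomology, because $e^*\rho^*=\mathrm{id}$. ∎

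In particular, the homotopy $(L,u)\mapsto L^u$ shows that restriction from $\mathfrak K(\mathfrak X)$ to its unit substack is a quasi-isomorphism for every tame twist. The same applies to $\mathfrak K_G(M)$ below.

**Lemma 4.** *Two sections of a tame twist are concordant if and only if they are cohomologous.*

*Proof.* A concordance is a section over the stack of pairs $(y,u)$ with $u\colon K_y\to\mathbb R$. Restrict it to $\mathfrak Y^I$ and apply Lemma 2. Conversely, if $f_1-f_0=Db$, then $f_0+D(\kappa(\bar u)b)$ is a concordance. ∎

The proof is unchanged if concordances are defined using only $R$-invariant $u$. This is the case for $\mathfrak B^{\mathbb T}(\Lambda\mathfrak X)$.

**Lemma 5.** *Let $\beta\in C^1(\mathfrak Y)$ be real, put $E=D\beta$, and let $\mathfrak O$ be the open substack $\{E<1\}$. Then restriction $C(\mathfrak Y;T)\to C(\mathfrak O;T)$ is a homotopy equivalence for every $T$.*

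*Proof.* Put $\chi=1-\kappa$. Since $DE=0$, multiplication by $\chi(E)$ followed by extension by zero is a chain map in the opposite direction. Both composites are multiplication by $\chi(E)$. This is homotopic to the identity, because
$$1-\chi(E)=D\bigl(\beta\,\kappa(E)/E\bigr)$$
and $\kappa(x)/x$ is smooth. ∎

## 3. Gauged supercircles and bouquets

All group actions are on the left. For $X\in\mathfrak g$ write $X_M(x)=\frac d{dt}\big|_0e^{tX}x$. By the Mostow–Palais theorem, $M$ embeds equivariantly in a finite-dimensional real orthogonal representation $W$. Adding a proper invariant function as a coordinate, we make the image closed.

An object of $\mathfrak K_G(M)$ consists of a supercircle $K$, a principal $G$-bundle $P\to K$, an equivariant map $\phi\colon P\to M$, and a $G$-invariant odd lift $\hat D$ of $D$ to $P$. The pair $(D,\hat D)$ is given up to a common sign. Thus $\hat D$ is a connection along the odd distribution of $K$. For finite $G$ it exists uniquely.

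One could instead use connections in all fibre directions. The extra datum is a section of the adjoint bundle, namely the difference between the lift of $R$ and $-\hat D^2$. Scaling it by $u$ and applying Lemmas 3 and 4 shows that the concordance classes are the same.

Let $\mathfrak Y\subset\mathfrak K_G(M)$ be the unit substack.

### 3.1. Holonomy and the modified rotation

The flow $\Phi_t$ of $-\hat D^2$ covers rotation. Define the *holonomy* $h\colon P\to G$ by $\Phi_1(p)=h(p)^{-1}p$. It is equivariant for conjugation. Since $\Phi_1$ preserves $\hat D$, we have $\hat Dh=0$.

So every smooth class function of $h$ is an even cocycle. This makes $C(\mathfrak Y)$ a complex of $C^\infty(G)^G$-modules. An invariant open set $U\subset G$ defines the open substack $\mathfrak Y_U$ on which $h$ takes values in $U$.

Fix $g\in G$, with centralizer $G^g$ and Lie algebra $\mathfrak g^g$. Let $\nu_g$ be the least $\nu>0$ such that $e^{i\nu}$ is an eigenvalue of $g$ on $W_{\mathbb C}$. Call a $G^g$-invariant open ball $B\subset\mathfrak g^g$ about $0$ *small* if:

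* $[k,X]\mapsto kge^Xk^{-1}$ is a diffeomorphism from $G\times_{G^g}B$ onto an open set $U\subset G$;
* each $X\in B$ has operator norm at most $\nu_g/2$ on $W$.

By the slice theorem, these sets $U$ form a basis of invariant neighbourhoods of $g$. For $X\in B$, the first condition says that the centralizer of $ge^X$ is the stabilizer of $X$ in $G^g$. The second gives $M^{ge^X}=M^g\cap\{X_M=0\}$.

For an object of $\mathfrak Y_U$, the preimage $P_g=h^{-1}(ge^B)$ is a principal $G^g$-subbundle of $P$. On it $h=ge^\xi$, with $\xi\colon P_g\to B$ equivariant. Since $\hat Dh=0$, the field $\hat D$ is tangent to $P_g$ and $\hat D\xi=0$.

Let $\xi_P$ be the vertical vector field with flow $p\mapsto e^{t\xi(p)}p$. It is $G^g$-invariant, commutes with $\hat D$, and kills $\xi$. Define the *modified rotation*
$$R_g=\xi_P-\hat D^2. \tag{2}$$
It is an invariant lift of $R$ that commutes with $\hat D$ and kills $\xi$. Its flow $\Psi_t$ satisfies
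$$\Psi_1(p)=g^{-1}p. \tag{3}$$

Let $\mathfrak C_g(B)\subset\mathfrak Y_U$ be the full substack where $R_g\phi=0$ on $P_g$. On this substack, (3) shows that $\phi$ maps $P_g$ into $M^g$.

### 3.2. The Cartan complex

Put
$$\Omega_g(B)=C^\infty(B,\Omega(M^g))^{G^g}=C^\infty(B\times\Pi TM^g)^{G^g},$$
with differential $(d_g\omega)(X)=(d+\iota_{X_M})\omega(X)$. Each object of $\mathfrak C_g(B)$, with a choice of $D$, gives a map
$$c=(\xi,\phi,\hat D\phi)\colon P_g\to B\times\Pi TM^g .$$

**Proposition 6.** *The map $c^*\colon\Omega_g(B)\to C(\mathfrak C_g(B))$ is an isomorphism of differential algebras.*

*Proof.* The map $c$ is $G^g$-equivariant and $R_g$-invariant, so $c^*\omega$ descends to an $R$-invariant function on $K$. Negating $D$ negates $\hat D\phi$, which gives the sign rule for cochains. By (1), (2) and $\hat D\xi=0$, we have $Dc^*\omega=c^*d_g\omega$.

To invert $c^*$, we build an object $y_0$ over $S_0=B\times\Pi TM^g$. Write $(X,x,\psi)$ for the tautological point of $S_0$. Let $P_g$ be the quotient of $S_0\times G^g\times\mathbb R^{1|1}$ by $(z,t+1,\theta)\sim(g^{-1}z,t,\theta)$. Put
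$$\hat D=\partial_\theta-\theta\partial_t+\theta X^L,\qquad \phi=z\cdot(x+\theta\psi),$$
where $X^L$ is the left-invariant vector field on $G^g$ with value $X$ at $1$. Extend the structure group to $G$. Then $\xi=\mathrm{Ad}_zX$ and $R_g=\partial_t$, so $y_0$ lies in $\mathfrak C_g(B)$. The section $p_0=(1,0,0)$ satisfies $cp_0=\mathrm{id}$. Hence $c^*$ is injective.

Now take any $(y,D)$ over $S$ and any section $p\colon S\to P_g$. Define $p_\theta\colon S\times\mathbb R^{0|1}\to P_g$ on functions by $p_\theta^*v=p^*v+\theta\,p^*\hat Dv$. Consider the map
$$(z,t,\theta)\longmapsto z\,\Psi_t(p_\theta).$$
By (3) it descends to the $G^g$-bundle of $(cp)^*y_0$.

This map intertwines the two fields $\hat D$. By invariance it suffices to check this at $z=1$, $t=0$, where it reads
$$p^*\hat Dv+\theta\,p^*(\xi_P-R_g)v=p_\theta^*\hat Dv.$$
That is (2). The induced map of unit supercircles preserves the frame $D,D^2$ and is bijective on points, so it is an isomorphism. The maps $\phi$ correspond because $R_g\phi=0$. Thus
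$$(y,D,p)\cong(cp)^*(y_0,D,p_0).$$

Given a cochain $f$, put $\omega=p_0^*f_{y_0}$. Naturality gives $p^*f_y=p^*c^*\omega$. Taking $p$ to be the tautological section after base change to $P_g$ gives $f_y=c^*\omega$. For $y=y_0$ this also shows that $\omega$ is $G^g$-invariant. ∎

### 3.3. Dimensional reduction

Following [BG, DV], a *bouquet* over an invariant open set $U\subset G$ is a family of germs $\omega_g\in\operatorname{colim}_B\Omega_g(B)$, for $g\in U$, such that:

* $\omega_{kgk^{-1}}=k\cdot\omega_g$ for $k\in G$;
* for each $g$ and all sufficiently small $X\in\mathfrak g^g$, the germ $\omega_{ge^X}$ is $Y\mapsto\omega_g(X+Y)|_{M^{ge^X}}$.

Bouquets form a sheaf of complexes on the space $G/\mathrm{Ad}$ of conjugacy classes. The two formulas extend any germ at $g$ uniquely to a bouquet near $[g]$. So the stalk at $[g]$ is $\operatorname{colim}_B\Omega_g(B)$. The complex of global sections is $\mathcal A_G(M)$. A class function $\varphi$ acts on $\omega_g(X)$ by multiplication by $\varphi(ge^X)$.

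For a cochain $f$, define $(\operatorname{red}f)_g$ by restricting $f$ to $\mathfrak C_g(B)$ and applying Proposition 6.

These germs form a bouquet. The first condition holds because $P_{kgk^{-1}}=kP_g$. For the second, let $g'=ge^X$ with $X\in B$, and choose a small ball $B'$ at $g'$ with $X+B'\subset B$. An object of $\mathfrak C_{g'}(B')$ has $P_{g'}\subset P_g$, and on $P_{g'}$ we have
$$\xi=X+\xi',\qquad R_g=R_{g'}+X_P.$$
Since $X_M$ vanishes on $M^{g'}$, we get $R_g\phi=0$ on $P_{g'}$, and hence on $P_g$ by equivariance. So the object lies in $\mathfrak C_g(B)$, and $c$ restricts on $P_{g'}$ to $(X+\xi',\phi,\hat D\phi)$. This is the second condition.

Thus $\operatorname{red}$ is a $C^\infty(G)^G$-linear map of sheaves of differential algebras, from $U\mapsto C(\mathfrak Y_U)$ to bouquets. For finite $G$, the objects $y_0$ are the families used to compute dimensional reduction in [S1, §4.3], rewritten for left actions. So $\operatorname{red}$ is Stoffel's map in that case.

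### 3.4. Proof of Theorem A(1)

Let $V$ be an equivariant super vector bundle with invariant connection $\nabla$ and curvature $F$. Its moment is $\mu(X)v=\frac\nabla{dt}\big|_0e^{tX}v$. Its Chern character [BG, DV] is the bouquet
$$\operatorname{ch}_G(V)_g(X)=\operatorname{str}\bigl(g\exp(F+\mu(X))\bigr)\big|_{M^g}.$$

The operator $\nabla_{\hat D}$ descends to an operator $\mathcal D$ on the bundle $\phi^*V/G\to K$. Transport once around the $R$-orbits by the equation $\mathcal D^2s=0$ gives an automorphism $\mathrm{Hol}$ that commutes with $\mathcal D$. Hence $Z_V=\operatorname{str}\mathrm{Hol}$ is killed by $D$, and is a function on $\mathfrak K_G(M)$.

Super parallel sections satisfy $\mathcal Ds=0$. This equation implies $\mathcal D^2s=0$ and is unaffected by rescaling $D$. So $Z_V$ is the supertrace of super holonomy, as in [S1].

On $\mathfrak C_g(B)$, view $s$ as an invariant section over $P_g$. Then $\nabla_{\xi_P}s=\mu(\xi)s$. By (1) and (2), the transport equation is
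$$\nabla_{R_g}s=(\langle\phi^*F\rangle+\mu(\xi))s.$$
The map $c$ is constant along $R_g$-orbits, so this equation has constant coefficients. By (3), $\mathrm{Hol}=g\exp(\langle\phi^*F\rangle+\mu(\xi))$. Taking supertraces proves A(1). ∎

## 4. Localization

**Proposition 7.** *Let $B$ be a small ball at $g$, and let $T$ be a tame twist on $\mathfrak Y_U$. Then restriction $C(\mathfrak Y_U;T)\to C(\mathfrak C_g(B);T)$ is a quasi-isomorphism.*

*Proof.* Let $\Pi\colon W\to W^g$ be the orthogonal projection. Write $(\ ,\ )$ for the inner product of $W$, and $\|\cdot\|$ for the norm of $L^2([0,1],W)$.

**Step 1: estimates.** Let $\gamma\colon\mathbb R\to W$ be smooth with $\gamma(t+1)=g^{-1}\gamma(t)$. Expand $\gamma$ in orthogonal Fourier modes $e^{i\nu t}\gamma_\nu$, where $g^{-1}\gamma_\nu=e^{i\nu}\gamma_\nu$. The zero mode is $\gamma_0=\int_0^1\Pi\gamma\,dt$. All other modes have $|\nu|\ge\nu_g$. Hence $\|\gamma-\gamma_0\|\le\nu_g^{-1}\|\dot\gamma\|$, and so
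$$\sup|\gamma-\gamma_0|\le m\|\dot\gamma\|,\qquad m=1+\nu_g^{-1}. \tag{4}$$

For $X\in B$ we have $X\gamma_0\in W^g$, so $\int_0^1(\dot\gamma,X\gamma_0)\,dt=0$. Therefore
$$\int_0^1(\dot\gamma,\dot\gamma-X\gamma)\,dt\ \ge\ \|\dot\gamma\|^2-\tfrac{\nu_g}2\|\dot\gamma\|\,\|\gamma-\gamma_0\|\ \ge\ \tfrac12\|\dot\gamma\|^2. \tag{5}$$

**Step 2: an exact energy function.** Choose an invariant tubular neighbourhood $N\subset W$ of $M$ with an equivariant retraction $r\colon N\to M$. Since $M$ is closed in $W$, there is a smooth $\delta\colon\mathbb R\to(0,1]$ with the following property. For $a\ge0$, the open $\delta(a)$-ball about any $x\in M$ with $|x|\le\sqrt a+1$ lies in $N$. Put $w=2m^2/\delta^2$.

For an object of $\mathfrak Y_U$, define on $P_g$
$$\phi_0=\int_0^1\Pi\,\phi\circ\Psi_t\,dt .$$
This map is $G^g$-equivariant, and $R_g\phi_0=0$ by (3). On $\mathfrak C_g(B)$ it equals $\phi$. The functions $|\phi_0|^2$ and $(R_g\phi,\hat D\phi)$ descend to $K$. So
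$$\beta=-\,w(|\phi_0|^2)\,\overline{(R_g\phi,\hat D\phi)}$$
is a real odd cochain. It vanishes on $\mathfrak C_g(B)$.

Put $E=D\beta$. At a reduced point $p\in P_g$, let $\gamma(t)=\phi(\Psi_tp)$ and $X=\xi(p)$. Products of odd functions vanish at reduced points, and $\hat D^2\phi=\xi\phi-R_g\phi$. By (5), the value of $E$ there is
$$w(|\gamma_0|^2)\int_0^1(\dot\gamma,\dot\gamma-X\gamma)\,dt\ \ge\ \frac{m^2\|\dot\gamma\|^2}{\delta(|\gamma_0|^2)^2}.$$

Let $\mathfrak O=\{E<1\}$, which contains $\mathfrak C_g(B)$. On $\mathfrak O$, inequality (4) gives
$$|\gamma(t)-\gamma_0|<\delta(|\gamma_0|^2)\le1.$$
By the choice of $\delta$, the segment from $\gamma(t)$ to $\gamma_0$ lies in $N$.

**Step 3: the retraction.** Define a homotopy $\mathfrak O^I\to\mathfrak Y_U$ as follows. Keep $K$, $P$ and $\hat D$, and replace $\phi|_{P_g}$ by
$$r\bigl(\phi_0+\kappa(u)(\phi-\phi_0)\bigr).$$
This is defined by Step 2. It is $G^g$-equivariant, so it extends uniquely to an equivariant map on $P$. The data $h$, $\xi$ and $R_g$ are unchanged.

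At $u=1$ the homotopy is the inclusion. At $u=0$ it is a retraction $\rho\colon\mathfrak O\to\mathfrak C_g(B)$. By Lemma 5, restriction from $\mathfrak Y_U$ to $\mathfrak O$ is a quasi-isomorphism. Lemma 3 finishes the proof. ∎

**Proof of Theorem A(3).** By Propositions 6 and 7, $\operatorname{red}$ is a quasi-isomorphism on every stalk over $G/\mathrm{Ad}$. Both complexes of sheaves are modules over the sheaf of smooth class functions, with linear differentials. That sheaf has partitions of unity, so taking global sections is exact on its modules. Hence $C(\mathfrak Y)\to\mathcal A_G(M)$ is a quasi-isomorphism.

Restriction $C(\mathfrak K_G(M))\to C(\mathfrak Y)$ is also a quasi-isomorphism, as noted after Lemma 3. Now apply Lemma 4. ∎

**Proof of Theorem A(2).** Let $\omega$ be a closed even bouquet. For each $g$, choose a small ball $B$ and a closed representative $\omega_g\in\Omega_g(B)$ that induces $\omega|_U$. With $E$ and $\rho$ as above,
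$$f_U=(1-\kappa(E))\,\rho^*c^*\omega_g$$
extends by zero to a cocycle on $\mathfrak Y_U$. It restricts to $c^*\omega_g$ on $\mathfrak C_g(B)$, so $\operatorname{red}f_U=\omega|_U$.

Take a finite cover of $G$ by such sets $U_i$ and a subordinate partition of unity by class functions $\varphi_i$. Then $\sum_i\varphi_i(h)f_{U_i}$ is a cocycle on $\mathfrak Y$ with reduction $\omega$. Pull it back along the retraction $\mathfrak K_G(M)\to\mathfrak Y$ that forgets $L$. ∎

## 5. Proof of Corollary B

We use the following theorem of Block and Getzler [BG], which builds on work of Block and Brylinski. For a compact Lie group $G$ and a compact $G$-manifold $M$, the equivariant Chern character induces an isomorphism
$$K^0_G(M)\otimes_{R(G)}C^\infty(G)^G\cong H^{\rm ev}(\mathcal A_G(M)).$$
Together with Theorem A, this proves (1). The isomorphism is $[V]\otimes\varphi\mapsto\varphi(h)Z_V$. It also proves the "if" part of (2).

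For the converse, suppose that $Z_{V_0}$ and $Z_{V_1}$ are concordant.

**Reduction to a torus.** Embed $G$ in $\mathrm U(n)$, with maximal torus $\mathsf T$, and put $M'=\mathrm U(n)\times_GM$. The map
$$K_G^0(M)=K^0_{\mathrm U(n)}(M')\to K^0_{\mathsf T}(M')$$
is injective [A, §4]. It sends $V$ to $V'=\mathrm U(n)\times_GV$.

Choose a $\mathsf T$-invariant connection on the principal $G$-bundle $\mathrm U(n)\times M\to M'$. Given an object $(K,P',\hat D',\phi')$ of $\mathfrak K_{\mathsf T}(M')$, pull this bundle back to $P'$, lift $\hat D'$ horizontally, and divide by $\mathsf T$. With the projection to $M$, this defines a map of circle stacks $\mathfrak K_{\mathsf T}(M')\to\mathfrak K_G(M)$.

Give $V'$ the connection that differentiates invariant sections along horizontal lifts. Then $Z_V$ pulls back to $Z_{V'}$, because the operators $\mathcal D$ agree. So we may assume $G=\mathsf T$.

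**The torus case.** Put $A=R(\mathsf T)\otimes\mathbb C$ and $Q=K^0_{\mathsf T}(M)\otimes\mathbb C$. Let $x\in Q$ be the class of $[V_0]-[V_1]$. We must show that $x=0$.

For $t\in\mathsf T$, let $\mathfrak m_t\subset A$ be the ideal of functions vanishing at $t$. Taylor expansion is an $A$-algebra map from $C^\infty(\mathsf T)$ to the completion of $A$ at $\mathfrak m_t$. By part (1) and faithful flatness of completion, $x$ vanishes in $Q_{\mathfrak m_t}$. Thus
$$\operatorname{Ann}(x)\not\subset\mathfrak m_t\quad\text{for all }t\in\mathsf T. \tag{6}$$

Suppose $x\ne0$. Choose a prime $\mathfrak p$ minimal over $\operatorname{Ann}(x)$. It is an associated prime of $Q$. The characters $\chi$ with $\chi-1\in\mathfrak p$ form a group, which is the character group of $\mathsf T/\mathsf S$ for a closed subgroup $\mathsf S$. Put $A'=R(\mathsf T/\mathsf S)\otimes\mathbb C$. Then $\mathfrak q=\mathfrak p\cap A'$ is the augmentation ideal of $A'$.

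The stabilizer of any point outside $M^{\mathsf S}$ is killed by a character $\chi$ with $\chi-1\notin\mathfrak p$. So by the localization theorem [Se, §4], restriction to $M^{\mathsf S}$ is an isomorphism after localizing at $\mathfrak p$. Hence $\mathfrak p$ is associated to
$$K^0_{\mathsf T}(M^{\mathsf S})\otimes\mathbb C\cong\bigl(K^0_{\mathsf T/\mathsf S}(M^{\mathsf S})\otimes\mathbb C\bigr)\otimes_{A'}A.$$
This isomorphism comes from decomposing bundles into $\mathsf S$-isotypic parts.

The ring $A$ is free over $A'$. Under flat base change, an associated prime lying over $\mathfrak q$ is associated to $A/\mathfrak qA$ [M, Theorem 23.2]. Here $A/\mathfrak qA=R(\mathsf S)\otimes\mathbb C$. So $\mathfrak p$ annihilates a nonzero function on $\mathsf S$. At a point $t$ where that function is nonzero, $\mathfrak p\subset\mathfrak m_t$. This contradicts (6). ∎

## 6. Proof of Theorem C

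An object of $\mathfrak B^{\mathbb T}(\Lambda\mathfrak X)$ is a unit supercircle $K$ with a map $K/(\mathbb R/\mathbb Z)\to\Lambda\mathfrak X$. The map $j$ is the composite $\mathcal R\mathcal Q$ of [S1, §3]. It is compatible with restriction to open suborbifolds. By Lemma 4, the first assertion follows once $j^*$ is a quasi-isomorphism.

### 6.1. Finite quotients

Let $\mathfrak X=M/\!/G$ with $G$ finite. By [S1, §§3.3–3.4], $\mathcal Q$ is an equivalence onto the following stack. An object is a unit object $(K,P,\phi)$, with a lift to $P$ of the rotation flow that preserves $\phi$, and with the automorphism of $P$ given by the holonomy of that lift.

Since $G$ is finite, the lift is unique. Thus $j$ is an equivalence onto $\coprod_{[g]}\mathfrak C_g(\{0\})$. By Proposition 7 and the observation after Lemma 3, $j^*$ is a quasi-isomorphism.

Call an orbifold *elementary* if it is a disjoint union of finite quotients. Supercircles are connected, so both complexes turn disjoint unions into products. Hence the result holds for elementary orbifolds.

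### 6.2. Gluing

Let $\mathfrak Z$ be $\mathfrak K(\mathfrak X)$ or $\mathfrak B^{\mathbb T}(\Lambda\mathfrak X)$. Each object has a map $\psi\colon K\to\mathfrak X$. For $U\subset\mathfrak X$ open, let $\mathfrak Z[U]$ be the open substack where $\psi$ lands in $U$.

Suppose $\mathfrak X=U\cup U'$. Choose a smooth $\varphi\colon\mathfrak X\to[0,1]$ with $\{\varphi<1\}\subset U$ and $\{\varphi>0\}\subset U'$. Put
$$v=\varphi\circ\psi,\qquad \beta=-16\,\overline{Rv\cdot Dv},\qquad \mathfrak O=\{D\beta<1\}\subset\mathfrak Z.$$
The reduced value of $D\beta$ is $16\int_0^1\dot v^2\,dt$, so $|v-\bar v|<\frac14$ on $\mathfrak O$. Hence a loop in $\mathfrak O$ lies in $U$ if $\bar v<\frac34$, and in $U'$ if $\bar v>\frac14$.

It follows that the sequence
$$0\to C(\mathfrak O;T)\to C(\mathfrak O[U];T)\oplus C(\mathfrak O[U'];T)\to C(\mathfrak O[U\cap U'];T)\to0$$
is exact. For surjectivity, take a cochain $f$ in the last term. Then $\kappa(\bar v)f$ extends by zero to $\mathfrak O[U]$, and $(1-\kappa(\bar v))f$ extends by zero to $\mathfrak O[U']$.

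By Lemma 5, we may replace $\mathfrak O$ by $\mathfrak Z$ in the resulting long exact sequence. The sequences for the two choices of $\mathfrak Z$ are compatible with $j^*$. By the five lemma, if $j^*$ is a quasi-isomorphism over $U$, $U'$ and $U\cap U'$, then it is one over $U\cup U'$.

The coarse space of an orbifold is metrizable and has finite covering dimension $n$. So a cover by charts has an open refinement consisting of $n+1$ families of pairwise disjoint sets. Thus $\mathfrak X$ is a union of $n+1$ elementary open suborbifolds. Open subsets of elementary orbifolds are elementary. Induction on the number of sets proves the first assertion of Theorem C.

### 6.3. Gerbes

Stoffel [S2] constructs the gerbe twist and its reduction from a groupoid presentation. We give a direct construction, following Brylinski's transgression [Br], which also shows tameness.

Let $\mathcal G$ be a gerbe with connection and curving on $\mathfrak X$. Locally on $S$, the gerbe $\psi^*\mathcal G$ has trivializations $\tau$, meaning rank-one twisted bundles with connection. Any two differ by a line bundle $N$ with connection. Their curvatures satisfy
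$$F_{\tau\otimes N}=F_\tau+F_N,\qquad dF_\tau=-\psi^*\mathsf H,$$
where $\mathsf H$ is the $3$-curvature, with its sign fixed by this formula.

Define $T_{\mathcal G}$ to be the line bundle with local frames $e_\tau$ and transition rule $e_{\tau\otimes N}=Z_Ne_\tau$, where $Z_N$ is the super holonomy of $N$.

Locally on $S$, the bundle $N$ is trivial, with connection $d+A$. By (1),
$$Z_N=\exp\bigl(\overline{\langle F_N\rangle}-\overline{\iota_RA}\bigr).$$
So the frames $e'_\tau=\exp(-\overline{\langle F_\tau\rangle})\,\pi^*e_\tau$ of $\pi^*T_{\mathcal G}$ transform by the ordinary holonomy $\exp(-\overline{\iota_RA})$. Cartan's formula gives $-d\,\overline{\iota_RA}=\overline{\iota_RF_N}$. Therefore
$$\nabla e'_\tau=\overline{\iota_RF_\tau}\;e'_\tau$$
defines a natural connection, and $T_{\mathcal G}$ is tame.

These formulas identify $(\pi^*T_{\mathcal G},\nabla)$ with the ordinary transgression of $\mathcal G$ for the family of loops $t\mapsto\psi(k+t)$, parametrized by $k\in K$.

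By (1), $D\langle F_\tau\rangle=-\langle\psi^*\mathsf H\rangle-\langle\iota_RF_\tau\rangle$. Applying $D$ and $R$ to $e'_\tau$ therefore shows that the canonical operators on $\pi^*T_{\mathcal G}$ are
$$D=\nabla_D+\overline{\langle\psi^*\mathsf H\rangle},\qquad R=\nabla_R. \tag{7}$$

Let $(\mathcal L,\nabla^{\mathcal L})$ be the restriction of the ordinary transgression to $\Lambda\mathfrak X$. On $\mathfrak B^{\mathbb T}(\Lambda\mathfrak X)$, the family of loops above factors through $\Lambda\mathfrak X$. So there $(\pi^*T_{\mathcal G},\nabla)$ is the pullback of $(\mathcal L,\nabla^{\mathcal L})$. Pulling back forms and applying $\langle\cdot\rangle$ gives a map
$$\bigl(\Omega(\Lambda\mathfrak X;\mathcal L),\ \nabla^{\mathcal L}+\mathsf H\wedge\bigr)\longrightarrow C(\mathfrak B^{\mathbb T}(\Lambda\mathfrak X);j^*T_{\mathcal G}),$$
which is a chain map by (1) and (7).

Both sides are global sections of sheaves on the coarse space of $\mathfrak X$. Over a chart the map is bijective: as in Proposition 6, its inverse is evaluation on $(y_0,p_0)$. So it is an isomorphism.

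The left side is the Tu–Xu complex defining $H_{\rm deloc}(\mathfrak X,\mathcal G)$; see [TX] and [S2, §2.3]. Together with §6.2 and Lemma 4, this proves Theorem C. ∎
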